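\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nakano positivity by integration by parts]
{Nakano positivity of bundles of Bergman spaces by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndtsson proved that the weighted Bergman spaces of a pseudoconvex
domain form a Nakano positive bundle if the weight is plurisubharmonic
jointly in the point and the parameter. We give a short proof in which no
$\dbar$-equation is solved and no $L^2$-estimate is quoted. The complex
Hessian of the weight is integrated along compactly supported gradient
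fields, and the only analytic theorem needed is Weyl's lemma for one scalar
operator. The same argument gives his results on locally trivial
fibrations and on ample vector bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be open in $\C^m$, let $\Omega$ be a bounded pseudoconvex domain
in $\C^n$, and let $\phi(t,z)$ be plurisubharmonic in $U\times\Omega$ and
smooth up to the boundary. Write $A^2$ for the space of square integrable
holomorphic functions in $\Omega$. The scalar products
$$
(u,v)=(u,v)_t=\int_\Omega u\bar v\,e^{-\phi(t,\cdot)}
$$
define a hermitian metric on the trivial bundle $E=U\times A^2$, with
curvature $\sum\Theta_{jk}\,dt_j\wedge d\bar t_k$. Derivatives in $t$ will
carry the indices $j,k$ and derivatives in $z$ the indices
$\lambda,\mu,\nu$, so that the complex Hessian of $\phi$ is the form
$$
H(\tau,\zeta)=\sum\phi_{j\bar k}\tau_j\bar\tau_k
+2\Re\sum\phi_{j\bar\mu}\tau_j\overline{\zeta^\mu}
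+\sum\phi_{\lambda\bar\mu}\zeta^\lambda\overline{\zeta^\mu}
$$
on $\C^m\times\C^n$. Our aim is a simple proof of the main theorem of
Berndtsson's paper \cite{B05}, in its quantitative form.

\begin{thm}[Berndtsson]
For every $t$ in $U$ and every $m$-tuple $u=(u_1,\dots,u_m)$ in $A^2$,
\begin{equation}\label{main}
\sum(\Theta_{jk}u_j,u_k)\geq
\int_\Omega\inf_{\zeta\in\C^n}H\big(u(z),\zeta\big)\,e^{-\phi}.
\end{equation}
In particular, if $\phi$ is strictly plurisubharmonic, then $E$ is
strictly positive in the sense of Nakano.
\end{thm}

Indeed, if $H>0$ in $U\times\Omega$, the right hand side is positive for
$u\neq0$. If $H>0$ up to the boundary, it is at least $c\sum\|u_j\|^2$,
with $c>0$ locally uniform in $t$. For strictly plurisubharmonic $\phi$,
\eqref{main} is formula (3.1) of \cite{B05}. Pseudoconvexity of $\Omega$ is
assumed there in the course of the proof, and cannot be omitted (Remark 2).

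The proof in \cite{B05} combines Griffiths' formula for the curvature of a
subbundle, H\"ormander's estimate for $\dbar$, and a determinant identity.
Deng, Ning, Wang and Zhou \cite{DNWZ} apply H\"ormander's estimate on the
total space instead, and conclude by a converse to that estimate for
bundles of infinite rank. In both proofs the difficulty lies in the quoted
estimate, which is essentially a special case of the theorem (Remark 1).

We prove the theorem directly. Differentiating the metric shows that the
left hand side of \eqref{main} is
$\sum(\phi_{j\bar k}u_j,u_k)-\|w\|^2$ for a certain function $w$ orthogonal
to $A^2$. If $\alpha$ is the gradient of a test function for a K\"ahler
metric on $\Omega$, integration by parts then gives
\begin{equation}\label{key}
\int_\Omega H(u,\alpha)\,e^{-\phi}\leq
\sum(\Theta_{jk}u_j,u_k)+\|w-\dv\alpha\|^2,
\end{equation}
where $\dv$ is the weighted divergence. For a complete metric the last
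term can be made arbitrarily small, and the theorem follows.

Since $\alpha$ has compact support, there are no boundary terms, and
neither the domain nor the weight has to be approximated. Since $\alpha$ is
a gradient, forms of bidegree $(0,2)$ do not occur, and we need neither the
domain of $\dbar^*$ nor approximation in its graph norm. The Hessian of
$\phi$ is never inverted. The proof uses two outside facts.
\begin{enumerate}
\item[(i)] A pseudoconvex domain has a smooth strictly plurisubharmonic
exhaustion function (\cite[Theorem 2.6.11]{H1}). This may be taken as the
definition.
\item[(ii)] Weyl's lemma: a distribution annihilated by an elliptic
operator with smooth coefficients is a smooth function
(\cite[Corollary 8.3.2]{H2}).
\end{enumerate}

The argument also applies to compact fibers. Let $p:X\to Y$ be a
holomorphic map which is locally, over the base, a projection
$U\times Z\to U$ with $Z$ a compact manifold. Let $L$ be a hermitian line
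bundle on $X$ of positive curvature, which in these trivializations is
holomorphically a pullback from $Z$. The spaces
$E_t=\Gamma(X_t,L\otimes K_{X_t})$ form a vector bundle $E$ over $Y$, with a
metric given by integration over the fibers $X_t$.

\begin{thm}[Berndtsson]
This bundle $E$ is strictly positive in the sense of Nakano.
\end{thm}

As in \cite{B05}, one deduces the following.

\begin{thm}[Berndtsson]
If $V$ is an ample vector bundle, then $V\otimes\det V$ carries a smooth
metric that is strictly positive in the sense of Nakano.
\end{thm}

The ingredients of our proof all have precedents. A formula of the type
\eqref{key}, with a vector field left free, was used for Pr\'ekopa's
theorem by Ball, Barthe and Naor \cite{BBN}. The closest complex arguments
are Berndtsson's own, in \cite[Section 5]{B06} for Bergman kernels and in
\cite{B09,B15} for compact fibers. There the equation $\dv\alpha=w$, written
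in terms of forms, is solved exactly by means of $\dbar$-theory. The idea of
settling for an approximate solution, the gradient of a test function, comes
from the proof of the Brascamp--Lieb inequality in $\mathbb R^n$ given by
Cordero-Erausquin and Klartag \cite{CK}, who also point out that the case of
$\C^n$ is easy. Our proof of Lemma 3.2 follows the density argument in
\cite{CFM,CE}. Identity \eqref{bochner} is the classical one behind
H\"ormander's estimate, and the use of complete metrics goes back to
Gaffney and to Andreotti and Vesentini \cite{AV}. Our contribution is to
combine these so that the existence theory for $\dbar$ drops out of the
proof, on an arbitrary pseudoconvex domain.

\section{Curvature of the bundle of Bergman spaces}

The metric of $E$ is given by a smooth family of bounded, positive and
invertible operators on $A^2$. As in finite rank, it therefore has a Chern
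connection, characterized by
$$
\partial_j(u,v)=(D_ju,v)+(u,\dbar_jv),
$$
and the curvature operators are $\Theta_{jk}=[D_j,\dbar_k]$. Let $P$ be the
orthogonal projection from $L^2(\Omega,e^{-\phi(t,\cdot)})$ to $A^2$.

Take $u$ and $v$ in $A^2$, independent of $t$. Then
$(D_ju,v)=-(\phi_ju,v)$, so $D_ju=-P(\phi_ju)$. Applying $\dbar_k$ to both
sides of $(D_ju,v)=-(\phi_ju,v)$ we get
$$
-(\Theta_{jk}u,v)+(D_ju,D_kv)=(\phi_ju,\phi_kv)-(\phi_{j\bar k}u,v).
$$
Now take $u=u_j$, $v=u_k$ and sum. With
$$
f=\sum\phi_ju_j,\qquad w=f-Pf,
$$
we have $\|f\|^2-\|Pf\|^2=\|w\|^2$, and hence
\begin{equation}\label{curv}
\sum(\Theta_{jk}u_j,u_k)=\sum(\phi_{j\bar k}u_j,u_k)-\|w\|^2.
\end{equation}

\section{Proof of Theorem 1.1}

From now on $t$ is fixed. Put $\delta_\lambda=\partial_\lambda-\phi_\lambda$.
Then $[\delta_\lambda,\dbar_\mu]=\phi_{\lambda\bar\mu}$, and
$(\delta_\lambda a,b)=-(a,\dbar_\lambda b)$ for smooth functions one of
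which has compact support. For a smooth vector field
$\alpha=(\alpha^1,\dots,\alpha^n)$ on $\Omega$ let
$\dv\alpha=\sum\delta_\lambda\alpha^\lambda$. If $\alpha$ has compact support,
and $b$ and $\beta$ are smooth, then
\begin{equation}\label{parts}
(\dv\alpha,b)=-\sum(\alpha^\lambda,\dbar_\lambda b)
\end{equation}
and
\begin{equation}\label{bochner}
\begin{split}
(\dv\alpha,\dv\beta)&=-\sum(\dbar_\mu\delta_\lambda\alpha^\lambda,\beta^\mu)\\
&=\sum(\phi_{\lambda\bar\mu}\alpha^\lambda,\beta^\mu)
+\sum(\dbar_\mu\alpha^\lambda,\dbar_\lambda\beta^\mu).
\end{split}
\end{equation}

Choose a smooth strictly plurisubharmonic exhaustion function $\psi\geq0$
of $\Omega$. Put $\rho=e^\psi$ and measure vectors by
$\langle\alpha,\beta\rangle=\sum\rho_{\lambda\bar\mu}\alpha^\lambda
\overline{\beta^\mu}$. The gradient $\alpha=\nabla g$ of a complex valued
function $g$ is defined by
\begin{equation}\label{grad}
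\sum_\lambda\rho_{\lambda\bar\mu}\alpha^\lambda=\dbar_\mu g,
\qquad \mu=1,\dots,n.
\end{equation}
Thus $\nabla g=0$ precisely when $g$ is holomorphic.

\begin{lma}
If $\alpha=\nabla g$ with $g\in C_c^\infty(\Omega)$, then
$\sum(\phi_{\lambda\bar\mu}\alpha^\lambda,\alpha^\mu)\leq\|\dv\alpha\|^2$.
\end{lma}

\begin{proof}
By \eqref{bochner} it is enough to show that
$\sum\dbar_\mu\alpha^\lambda\,\overline{\dbar_\lambda\alpha^\mu}\geq0$ at
each point. This sum is the trace of $A\bar A$, where
$A=(\dbar_\mu\alpha^\lambda)$, and a linear change of coordinates replaces
$A\bar A$ by a similar matrix. So we may assume that
$(\rho_{\lambda\bar\mu})$ is the identity at the point. Differentiating
\eqref{grad} we find there
$$
\dbar_\nu\alpha^\mu=\dbar_\nu\dbar_\mu g
-\sum_\lambda\rho_{\lambda\bar\mu\bar\nu}\alpha^\lambda ,
$$
which is symmetric in $\mu$ and $\nu$. The sum is therefore
$\sum|\dbar_\mu\alpha^\lambda|^2$.
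\end{proof}

\begin{lma}
The functions $\dv\nabla g$, with $g\in C_c^\infty(\Omega)$, form a dense
subspace of the orthogonal complement of $A^2$ in $L^2(\Omega,e^{-\phi})$.
\end{lma}

\begin{proof}
For smooth $h$, \eqref{parts} reads
\begin{equation}\label{green}
(\dv\nabla g,h)=-\int_\Omega\langle\nabla g,\nabla h\rangle\,e^{-\phi}.
\end{equation}
So $\dv\nabla g$ is orthogonal to $A^2$. It remains to show that any $h$ in
$L^2(\Omega,e^{-\phi})$ which is orthogonal to all $\dv\nabla g$ is
holomorphic.

The operator $\dv\nabla$ is formally symmetric by \eqref{green}. It is
elliptic, since its leading coefficients form the inverse of the matrix
$(\rho_{\lambda\bar\mu})$. Thus $\dv\nabla h=0$ in the sense of
distributions, and $h$ is smooth by Weyl's lemma. Let $\eta$ be a real test
function and take $g=\eta^2h$ in \eqref{green}. Since
$\Re\langle\nabla(\eta^2h),\nabla h\rangle
=|\nabla(\eta h)|^2-|h|^2|\nabla\eta|^2$, we obtain
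\begin{equation}\label{cacc}
\int_\Omega|\nabla(\eta h)|^2e^{-\phi}
=\int_\Omega|h|^2|\nabla\eta|^2e^{-\phi}.
\end{equation}
From $\rho_{\lambda\bar\mu}=e^\psi(\psi_{\lambda\bar\mu}
+\psi_\lambda\psi_{\bar\mu})$ we see that
$|\beta|\geq|\sum\psi_\lambda\beta^\lambda|
=|\langle\nabla\psi,\beta\rangle|$ for all $\beta$, so $|\nabla\psi|\leq1$.
Choose $\eta=\chi(\psi/N)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$
and equal to $0$ on $[2,\infty)$. Then \eqref{cacc} gives
$$
\int_{\psi<N}|\nabla h|^2e^{-\phi}\leq N^{-2}\sup|\chi'|^2\,\|h\|^2 .
$$
Letting $N\to\infty$ we find that $\nabla h=0$.
\end{proof}

We can now prove the theorem. Let $\alpha=\nabla g$ with
$g\in C^\infty_c(\Omega)$. The $u_j$ are holomorphic, so
$\sum_j\phi_{j\bar\mu}u_j=\dbar_\mu f$. By \eqref{parts}, and because
$\dv\alpha$ is orthogonal to $Pf$,
$$
\sum(\phi_{j\bar\mu}u_j,\alpha^\mu)=-(f,\dv\alpha)=-(w,\dv\alpha).
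$$
Together with Lemma 3.1 and \eqref{curv} this yields
\begin{align*}
\int_\Omega H(u,\alpha)\,e^{-\phi}
&\leq\sum(\phi_{j\bar k}u_j,u_k)-2\Re(w,\dv\alpha)+\|\dv\alpha\|^2\\
&=\sum(\Theta_{jk}u_j,u_k)+\|w-\dv\alpha\|^2,
\end{align*}
which is \eqref{key}. For every $g$, the left hand side is at least the
integral in \eqref{main}. Since $w$ is orthogonal to $A^2$, Lemma 3.2 makes
the last term as small as we please. This proves Theorem 1.1. \qed

\medskip

The remarks below are not used in the proofs.

\begin{remark}
The theorem contains H\"ormander's estimate for minimal solutions. Let
$\varphi$ and $v$ be smooth on $\overline\Omega$, with $\varphi$ strictly
plurisubharmonic there, and let $b$ be the squared length of $\dbar v$ in
the metric $(\varphi_{\lambda\bar\mu})$. For $\epsilon>0$ the weight
$\phi=\varphi+2\Re(tv)+|t|^2(b+\epsilon)$ is strictly plurisubharmonic when
$t\in\C$ is small. Take $t=0$ and $u=1$ in \eqref{curv} and let
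$\epsilon\to0$. Positivity of the curvature becomes
$\|v-Pv\|^2\leq\int_\Omega b\,e^{-\varphi}$.
\end{remark}

\begin{remark}
The theorem fails without pseudoconvexity. Let $\Omega$ be the shell
$2<|z|<3$ in $\C^2$, let $\phi=|z_1-t|^2+|z_2|^2+|t|^2$, and take $t=0$,
$u=1$. Then $f=-\bar z_1$. This is orthogonal to $A^2$, by Hartogs' theorem
and the mean value property on circles. So \eqref{curv} equals
$\int_\Omega(2-|z|^2/2)e^{-|z|^2}$, which is negative.
\end{remark}

\begin{remark}
Boundedness of $\Omega$ and smoothness up to the boundary entered
\eqref{main} only through Section 2. The proof is unchanged for any
pseudoconvex $\Omega$ and the corresponding weighted Bergman spaces,
provided that $\phi$ is smooth and that each of its $t$-derivatives of
positive order is bounded on $\Omega$, locally uniformly in $t$.
\end{remark}

\section{Fibrations with compact fibers}

Theorem 1.2 is local in the base, so let $X=U\times Z$. We use coordinates
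$z$ on $Z$ and local frames $e$ for $L$ that do not depend on $t$, and write
$|e|^2=e^{-\phi}$. A section of $M=L\otimes K_Z$ is locally
$a\,e\otimes dz_1\wedge\dots\wedge dz_n$. For two such sections,
$a\bar b\,e^{-\phi}$ times Lebesgue measure is a globally defined density on
$Z$, and its integral is their scalar product. A change of frame adds to
$\phi$ a pluriharmonic function of $z$. Hence the $\phi_j$ are global
functions and $H$ is the curvature form of $L$. Formula \eqref{curv} holds
with the same proof, $A^2$ now being $\Gamma(Z,M)$.

Fix $t$. As $\rho$ we take the local weights $\phi(t,\cdot)$, whose Hessians
define a K\"ahler metric on $Z$. In Section 3, let $g$ and $h$ be sections of
$M$, and let $\alpha$ and $\beta$ be sections of $T^{1,0}Z\otimes M$. Then
\eqref{grad} defines $\nabla g$ globally. The right hand side of
\eqref{parts} does not depend on the coordinates or the frame, so
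$\dv\alpha$ is globally defined as well. Since $\dbar\alpha$ is a tensor, the
two sums in the last line of \eqref{bochner} are also integrals of global
densities. Both identities are linear in $\alpha$, so a partition of unity
reduces them to the case when $\alpha$ is supported in a chart, where they
have been proved.

Lemma 3.1 now follows from the same pointwise computation, and Lemma 3.2
from \eqref{cacc} with $\eta=1$. We thus obtain \eqref{key} and
\eqref{main}, with $Z$ in place of $\Omega$. As $Z$ is compact,
$H(\tau,\zeta)\geq c|\tau|^2$ with $c>0$ locally uniform in $t$. Therefore
$\sum(\Theta_{jk}u_j,u_k)\geq c\sum\|u_j\|^2$, which is Theorem 1.2. \qed

\section{Ample vector bundles}

For completeness we include the deduction of Theorem 1.3, which is that of
\cite{B05}. Let $V$ have rank $r$ over $Y$, and let $p:X\to Y$ be the bundle
of lines in $V^*$. As in \cite{B05}, ampleness of $V$ means that $O_X(1)$ has
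a metric of positive curvature. A local trivialization of $V$ makes $X$ a
product and $O_X(1)$ a pullback from $\mathbb P^{r-1}$. So Theorem 1.2
applies to $L=O_X(r+l)$ for every $l\geq0$. Taking determinants in the Euler
sequence
$$
0\to O_X(-1)\to p^*V^*\to T_{X/Y}\otimes O_X(-1)\to0
$$
gives $K_{X/Y}=O_X(-r)\otimes p^*\det V$. Consequently
$$
E=p_*(L\otimes K_{X/Y})=p_*O_X(l)\otimes\det V=S^lV\otimes\det V.
$$
This proves the following result, of which Theorem 1.3 is the case $l=1$.

\begin{thm}[Berndtsson]
If $V$ is ample and $l\geq0$, then $S^lV\otimes\det V$ carries a smooth
metric that is strictly positive in the sense of Nakano.
\end{thm}

\end{document}
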